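\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bD}{\bar D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Colliding Light--Like Signals and the Production\\ of Sound in a Cosmic Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two light--like signals, each an impulsive gravitational wave, a shell of null dust or both, are made to collide in a self--gravitating perfect fluid in which sound is slower than light. It is shown that the collision in general emits two sound fronts. Their initial strength is found exactly, as a bilinear expression in the amplitudes of the signals. Unless this expression vanishes, the interaction region cannot be smooth. For analytic data the space--time is proved to exist locally, for arbitrary amplitudes, polarizations and angle of collision. No symmetry is assumed. The results are illustrated with cosmological models.
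\end{abstract}

\section{Introduction}

The history of a light--like signal is a null hypersurface on which the curvature has a Dirac delta function. Penrose \cite{P} classified these hypersurfaces by the amount of intrinsic geometry on which their two sides agree, and Barrab\`es and Israel \cite{BI} showed how to separate the signal into a shell of matter and an impulsive gravitational wave. Barrab\`es and Hogan \cite{BH} let the signal cross a cosmic fluid. Assuming a continuous 4--velocity, they related the delta function in the Weyl tensor to the jumps in the kinematical quantities of the fluid, and found that a wave always makes the shear jump. The theory of a single signal has since been developed in great generality \cite{Se,MM}. Jump discontinuities in cosmological fluids are studied in \cite{EES}.

Collisions are well understood in a vacuum. Khan and Penrose \cite{KP} found the plane--fronted solution, and Luk and Rodnianski proved existence without symmetry for impulsive waves \cite{LR1} and for shells of null dust \cite{LR2}. When the incoming data are smooth away from the signals, so is the interaction region. With a fluid there are plane symmetric results for stiff matter, in which sound travels with the speed of light \cite{CX,LS}. Le Floch and LeFloch \cite{LL} construct weak solutions containing impulsive waves and shocks for general equations of state, assuming two Killing vectors. Without symmetry, Song \cite{So} constructs fluid space--times which are singular on one null hypersurface, from characteristic data which are compatible at their corner. In second order perturbation theory, products of tensor modes are known to drive density perturbations \cite{WZ,Ba}. We know of no existence theorem without symmetry for colliding signals in a fluid with sound speed $c<1$, and of no exact account of what the collision does to such a fluid.

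In this paper we give both. Suppose, for example, that two pure gravitational waves make the shear jump by $\Sigma_1$ and $\Sigma_2$, and that they meet at an angle $\chi$ in the rest frame of the fluid. We show that two sound fronts leave the collision surface, and that across each the rate of change of the expansion jumps initially by
\begin{equation}\label{intro}
[\dot\theta]=\frac{2c\,\sin(\chi/2)}{(1-c^2)\sqrt{1-c^2\cos^2(\chi/2)}}\;\Sigma_1^{\alpha\beta}\,\Sigma_{2\,\alpha\beta}\ .
\end{equation}
This is exact in the full Einstein--Euler theory. Theorem 1 gives the corresponding law when the signals also contain shells. Theorem 2 shows that all analytic amplitudes occur in actual solutions.

The paper is arranged as follows. Section 2 applies the Euler equations to one signal and defines a collision. The law of emission is derived in section 3, and the space--time is constructed in section 4. Section 5 states the conclusions and gives examples, and section 6 discusses their scope.

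\section{Geometrical Preliminaries}

The signature is $(-+++)$ and $G_{\alpha\beta}=8\pi T_{\alpha\beta}$. The fluid has $T_{\alpha\beta}=(\mu+p)u_\alpha u_\beta+p\,g_{\alpha\beta}$, with a smooth equation of state $p=p(\mu)$ for which $\mu+p>0$ and $0<c^2=dp/d\mu<1$. Put
\begin{equation}
F=\int\frac{dp}{\mu+p}\ ,\qquad b=\frac{c^2}{1-c^2}\ ,\qquad b'=\frac{db}{dF}\ ,\qquad \nu=(\mu+p)e^{-2F}\ ,
\end{equation}
so that $d\ln\nu/dF=1/b$. Let $\theta$, $a_\alpha$, $\sigma_{\alpha\beta}$, $\omega_{\alpha\beta}$ be the expansion, acceleration, shear and vorticity. Let $h_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$, and let a dot denote $u^\alpha\nabla_\alpha$. The Euler equations are
\begin{equation}\label{eu1}
\dot F=-c^2\theta\ ,\qquad a_\alpha=-h_\alpha^\beta\,\partial_\beta F\ .
\end{equation}
In terms of the 1--form $C_\alpha=e^Fu_\alpha$ and $\Omega=dC$ they take the standard form \cite{Li}
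\begin{equation}\label{eu2}
\nabla_\alpha(\nu C^\alpha)=0\ ,\qquad u^\alpha\Omega_{\alpha\beta}=0\ .
\end{equation}

Consider first one signal, with history $\cN$ and future null normal $n$. Square brackets denote the future value minus the past value. The flux $\tau^\alpha=T^{\alpha\beta}n_\beta$ satisfies
\begin{equation}\label{flux}
\tau\cdot n=(\mu+p)(u\cdot n)^2\ ,\qquad \tau\cdot\tau=-(\mu-p)\,\tau\cdot n\ .
\end{equation}
Since $\mu-p$ increases strictly with $\mu$, the flux determines $\mu$, then $u\cdot n$, and then $u$. Hence $\mu$ and $u$ are continuous exactly when $[\tau]=0$, that is, when the signal exchanges no energy or momentum with the fluid. (Compare the classical theory of relativistic shocks \cite{Is}.) If there is no shell, then $[\tau]=0$ by the contracted Bianchi identities \cite[eq.~(5.1)]{BH}.

Suppose that $[\tau]=0$. Let $\cN$ be $\Phi=0$ with $\dot\Phi=1$ there, and take $n=-\nabla\Phi=u+e$. The unit vector $e$ is the direction of propagation. Write $[\partial_\alpha g_{\mu\nu}]=-2n_\alpha H_{\mu\nu}$. Up to a factor, $H$ is the tensor $\gamma$ of \cite{BI,BH}. A piecewise smooth $C^1$ change of coordinates adds an arbitrary term $n_{(\mu}\xi_{\nu)}$ to $H$, and we fix this term by requiring $H_{\mu\nu}u^\nu=0$. Then
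\[
[\nabla_\alpha u_\beta]=H_{\alpha\beta}-n_\alpha[a_\beta]\ ,\qquad [\partial_\alpha F]=-n_\alpha[\dot F]\ .
\]
Now (\ref{eu1}) gives $[a]=[\dot F]\,e$ and $[\dot F]=-c^2(\tr H-[\dot F])$. Therefore
\begin{equation}\label{jump}
[\dot F]=-b\tr H\ ,\qquad [\nabla_\alpha u_\beta]=H_{\alpha\beta}+b\,(\tr H)\,n_\alpha e_\beta\ .
\end{equation}
Penrose's Type III geometry is the case $H_{\alpha\beta}n^\beta\propto n_\alpha$, which here means $H_{\alpha\beta}e^\beta=0$. Then
\begin{equation}\label{amp}
H_{\alpha\beta}=\Sigma_{\alpha\beta}-\tfrac12\epsilon\,(h_{\alpha\beta}-e_\alpha e_\beta)\ ,
\end{equation}
with $\Sigma$ trace--free and orthogonal to $u$ and $e$. The tensor $\Sigma$ is the amplitude of the wave. The delta function in the Ricci tensor is $\epsilon\,n_\alpha n_\beta\,\delta(\Phi)$, so $\epsilon/8\pi$ is the surface energy density of the shell as measured by the fluid.

For two signals we use, as in \cite{LR1,LR2}, a double null line--element
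\begin{equation}\label{metric}
-e^\lambda\,dU\,dV+q_{AB}(dy^A+s^AdV)(dy^B+s^BdV)\ ,
\end{equation}
with $A,B=1,2$ and $s^A=0$ on $U=0$. We also write $U=t-x$ and $V=t+x$. The null normals are $D=\partial_U$ and $\bD=\partial_V-s^A\partial_A$, and they act on tensors as Lie derivatives. Put
\[
K=\tfrac12Dq\ ,\quad L=\tfrac12\bD q\ ,\quad k=\tr K\ ,\quad l=\tr L\ ,\quad r=\sqrt{\det q}\ ,\quad Z^A=\partial_Us^A\ .
\]
Since $[D,\bD]=-Z$,
\begin{equation}\label{comm}
DL-\bD K=-\tfrac12\mathcal L_Zq\ ,\qquad D\bD\lambda-\bD D\lambda=-Z^A\partial_A\lambda\ .
\end{equation}
The Ricci tensor is given in \cite[eqs.~(27)--(29)]{BDIM}. In our normalization it reads
\begin{align}
R_{AB}&=2e^{-\lambda}\{DL+\bD K+kL+lK-2KL-2LK\}_{AB}+\dots\ ,\label{R1}\\
R(D,\bD)&=-\tfrac12(Dl+\bD k)-\tfrac12(D\bD+\bD D)\lambda-\tr KL+\dots\ ,\label{R2}\\
R(D,\partial_A)&=-e^{-\lambda}(D+k-D\lambda)Z_A+K_A{}^B{}_{;B}-\partial_Ak-\tfrac12(\partial_AD\lambda-k\,\partial_A\lambda)\ ,\label{R3}\\
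R(D,D)&=-Dk-\tr K^2+k\,D\lambda\ .\label{R4}
\end{align}
The dots stand for terms built from $q$, $\lambda$, $Z$ and $y$--derivatives of $q$ and $\lambda$, and they are affine in the second derivatives. The other components follow from $D\leftrightarrow\bD$, $K\leftrightarrow L$, $Z\to-Z$.

The histories of the signals are $\cN_1=\{U=0\}$ and $\cN_2=\{V=0\}$, and they meet in the space--like surface $\cS$. They bound four regions:
\begin{align*}
\cM_0&=\{U\le0,\ V\le0\}\ ,& \cM_1&=\{U\ge0,\ V\le0\}\ ,\\
\cM_2&=\{U\le0,\ V\ge0\}\ ,& \cM_3&=\{U\ge0,\ V\ge0\}\ .
\end{align*}
By a \emph{collision} we mean a metric (\ref{metric}) and a fluid, defined near a point of $\cS$, with the following properties.
\begin{enumerate}
\item[(i)] They solve the Einstein--Euler equations, and are smooth up to the boundary, in $\cM_0$, $\cM_1$, $\cM_2$ and in each of finitely many sectors of $\cM_3$. The sectors are separated by smooth time--like \emph{fronts} $x=\phi(t,y)$ through $\cS$ with distinct slopes. There may be no fronts.
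\item[(ii)] The quantities $q$, $\lambda$, $s$, $Z$ are continuous. Across the fronts the metric is $C^1$ and the fluid is continuous.
\item[(iii)] The signals exchange no energy or momentum with the fluid.
\end{enumerate}
By (iii) and (\ref{flux}), the fluid is continuous everywhere. Continuity of $Z$ says that the signals are of Type III. By (\ref{R1})--(\ref{R4}), the only delta functions in the Ricci tensor are then $-[k]\delta(U)$ in $R(D,D)$ and $-[l]\delta(V)$ in $R(\bD,\bD)$. The jump of the trace of (\ref{R1}) gives $\bD(r[k])=0$ on $\cN_1$ and $D(r[l])=0$ on $\cN_2$. Thus a shell keeps the sign of its energy, and a pure wave stays pure.

The map $X\mapsto X+(u\cdot X)n_i$ takes the tangent plane of $\cS$ isometrically to the plane orthogonal to $u$ and $e_i$. With this identification the tensors (\ref{amp}) of the two signals on $\cS$ are
\begin{equation}\label{H12}
H_1=u^U\bK\ ,\qquad H_2=u^V\bL\ ,
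\end{equation}
where $\bK$ and $\bL$ are the jumps of $K$ and $L$ from $\cM_0$ to $\cM_1$ and to $\cM_2$ respectively.

\section{Consequences of the Field Equations}

Fix a point of $\cS$. Rescale $U$ and $V$ by constants, change $y$ linearly and add a constant to $F$, so that at this point
\[
\lambda=F=0\ ,\qquad q_{AB}=\delta_{AB}\ ,\qquad u^U=u^V=\Gamma\ .
\]
Let $\cos\chi=e_1\cdot e_2$. Then $n_1\cdot n_2=-2/\Gamma^2$, and hence
\begin{equation}\label{zw}
z:=\sin^2(\chi/2)=\Gamma^{-2}\ .\qquad\text{We also put}\qquad w=\sqrt{\frac{bz}{1+bz}}\ .
\end{equation}
The acoustic characteristics have conormals which are null for $g^{\alpha\beta}-u^\alpha u^\beta/b$. Those through $\cS$ have slopes $dx/dt=\pm w$ at our point, and $0<w<1$.

Write $P=-C(D)$, $Q=-C(\bD)$, $v_A=C_A$ and $N=r\nu$. At our point $P=Q=\Gamma/2$ and $|v|^2=\Gamma^2-1$. The normalization of $u$ and the first of (\ref{eu2}) are
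\begin{gather}
m:=4e^{-\lambda}PQ=e^{2F}+q^{AB}v_Av_B\ ,\label{norm}\\
\partial_U(NQ)+\partial_V(NP)+\partial_AJ^A=0\ ,\label{cons}
\end{gather}
where $J^A=\sqrt{-g}\,\nu C^A$.

For a continuous quantity $f$, let $f_1=[\partial_Uf]$ and $f_2=[\partial_Vf]$ be the jumps on $\cS$ from $\cM_0$ to $\cM_1$ and to $\cM_2$. Let $\kappa_1=\tr\bK$ and $\kappa_2=\tr\bL$. The form $\Omega$ is continuous across each $\cN_i$. Indeed its tangential part is continuous because $C$ is, and (\ref{eu2}) determines the rest because $u$ is transverse. This and (\ref{cons}) give
\begin{equation}\label{first}
Q_1=P_2=0\ ,\qquad (v_A)_1=(v_A)_2=0\ ,\qquad N_1=N_2=0\ .
\end{equation}
Hence, using (\ref{norm}),
\begin{equation}\label{first2}
F_i=-b\kappa_i\ ,\qquad m_1=-2b\kappa_1-2\bK(v,v)\ ,\qquad m_2=-2b\kappa_2-2\bL(v,v)\ .
\end{equation}

To isolate the interaction, let $f^{(i)}$ be the value of $f$ in $\cM_i$. Extend $f^{(0)}$, $f^{(1)}$, $f^{(2)}$ smoothly across $\cS$, and define in $\cM_3$
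\begin{equation}
\Delta f=f^{(3)}-f^{(1)}-f^{(2)}+f^{(0)}\ .
\end{equation}
Only Taylor polynomials on $\cS$ will be used, so the choice of extensions is immaterial. Write $O_j$ for a piecewise smooth function which vanishes to order $j$ on $\cS$. A $y$--derivative does not lower this order. If $f$ is continuous, then $\Delta f=O_1$, and on the boundary of $\cM_3$ it vanishes to infinite order at $\cS$.

The \emph{leading part} of $\Delta f=O_j$ is obtained by fixing $y$, replacing the fronts by their tangent lines, and keeping the terms of degree $j$ in each sector. It is a continuous piecewise polynomial on $t\ge|x|$ which vanishes on the boundary, and we extend it by zero. If $\Delta f=O_2$ and $G$ is a smooth function of one or more variables, Taylor's formula gives
\begin{equation}\label{chain}
\Delta G(f)=G'\,\Delta f+G''(f_1,f_2)\,UV+O_3\ .
\end{equation}

We begin with the metric. It is $C^1$ across the fronts, so the linear part of $\Delta g$ is a single linear function which vanishes on $U=0$ and on $V=0$. Thus $\Delta g=O_2$. It follows that on $\cS$ the pair $(K,D\lambda)$ has the same value in $\cM_3$ as in $\cM_1$, and the same value in $\cM_2$ as in $\cM_0$. The corresponding statement holds for $(L,\bD\lambda)$.

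Equation (\ref{R3}) now gives $\partial_U\Delta Z=0$ on $\cS$. Hence $\Delta Z=O_2$ and $\Delta s=O_3$. Since also $s=s_1=s_2=0$ on $\cS$ (the subscripts denoting jumps), the shift plays no part in what follows.

Apply $\Delta$ to the field equations for (\ref{R1}) and (\ref{R2}) on $\cS$. The matter terms and the terms indicated by dots cancel, and we obtain the values of $\partial_U\partial_V\Delta q$ and $\partial_U\partial_V\Delta\lambda$. These values are the same in every sector. The quadratic parts of $\Delta q$ and $\Delta\lambda$ are $C^1$ in the quadrant and vanish on its boundary, so they are multiples of $UV$. Using (\ref{chain}) for $q^{-1}$ and $\ln r$, we find modulo $O_3$
\begin{align}
\Delta q&=(2\bK\bL+2\bL\bK-\kappa_1\bL-\kappa_2\bK)\,UV\ ,\nonumber\\
\Delta(q^{-1})&=(2\bK\bL+2\bL\bK+\kappa_1\bL+\kappa_2\bK)\,UV\ ,\label{Dg}\\
\Delta\ln r&=-\kappa_1\kappa_2\,UV\ ,\qquad \Delta\lambda=(\kappa_1\kappa_2-\tr\bK\bL)\,UV\ .\nonumber
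\end{align}

We turn to the fluid. The calculation which follows is made twice. It is made first for the linear part of $\Delta C$, with all terms in $UV$ omitted. It then shows that this part vanishes at every point of $\cS$. We may therefore suppose that $\Delta C=O_2$, and we write the calculation out for the quadratic part.

Since $u$ and $\Omega$ are continuous across $\cN_1$ and $\cN_2$, the second of (\ref{eu2}) gives $u^\alpha\Delta\Omega_{\alpha\beta}=O_2$. (In the first calculation the right side is $O_1$.) For the leading parts, the component $\beta=A$ says $\partial_t\Delta v_A=0$, so $\Delta v_A=0$. The component $\beta=x$ then says
\begin{equation}\label{curl}
\partial_U\Delta Q=\partial_V\Delta P\ .
\end{equation}
Define $Y=b\,\Delta\ln N$, with $b$ evaluated at our point. By (\ref{first2}), (\ref{chain}) and (\ref{Dg}),
\begin{equation}\label{Y}
Y=\Delta F-b(1+b')\kappa_1\kappa_2\,UV\ .
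\end{equation}
Because $N_1=N_2=0$, equation (\ref{cons}) becomes $\partial_U\Delta Q+\partial_V\Delta P+(\Gamma/2b)\,\partial_tY=0$. Together with (\ref{curl}) this gives
\begin{equation}\label{PQ}
\partial_U\Delta Q=\partial_V\Delta P=-\frac{\Gamma}{4b}\,\partial_tY\ .
\end{equation}
Next evaluate $\Delta m$ from each side of (\ref{norm}), using $P_2=Q_1=0$:
\[
2\Gamma(\Delta P+\Delta Q)-\Gamma^2\Delta\lambda+z\,m_1m_2\,UV=2\Delta F+4F_1F_2\,UV+\Delta(q^{-1})(v,v)\ .
\]
With (\ref{Dg}) and (\ref{Y}) this reads
\begin{equation}\label{YI}
Y=\Gamma(\Delta P+\Delta Q)+\tfrac12\,\cI\,UV\ ,
\end{equation}
where
\begin{align}
\cI={}&z\,m_1m_2-\{4b^2+2b(1+b')\}\kappa_1\kappa_2-\Gamma^2(\kappa_1\kappa_2-\tr\bK\bL)\nonumber\\
&-(2\bK\bL+2\bL\bK+\kappa_1\bL+\kappa_2\bK)(v,v)\ .\label{I0}
\end{align}
All the leading parts are continuous, so (\ref{PQ}) holds in the sense of distributions on the whole $(t,x)$ plane. Apply $4\partial_U\partial_V=\partial_t^2-\partial_x^2$ to (\ref{YI}) and use $1+\Gamma^2/b=w^{-2}$. With $\Theta$ the Heaviside function, the result is
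\begin{equation}\label{wave}
w^{-2}\,\partial_t^2Y-\partial_x^2Y=2\,\cI\,\Theta(U)\Theta(V)\ .
\end{equation}
In the first calculation the right side is zero. Then $Y=0$, and $\Delta P=\Delta Q=0$ by (\ref{PQ}), as we claimed. In the second, the unique solution which vanishes for $t<0$ is
\begin{equation}\label{sol}
Y=\cI\,w^2\times
\begin{cases}
(t-|x|)^2/(1-w^2)\ ,& wt\le|x|\le t\ ,\\[2pt]
(t^2-x^2/w)/(1+w)\ ,& |x|\le wt\ .
\end{cases}
\end{equation}
By (\ref{PQ}), the quadratic parts of $\Delta P$ and $\Delta Q$ also break only on $x=\pm wt$ inside the quadrant. Across either line, the inner value of $\partial_t^2Y$ exceeds the outer value by $-2\cI w^3/(1-w^2)$. Now $1-w^2=w^2\Gamma^2/b$, and the first derivatives of the metric and of the fluid agree on $\cS$ in all the sectors. Therefore
\begin{equation}\label{Fdd}
[\ddot F]=\Gamma^2[\partial_t^2Y]=-2wb\,\cI\ .
\end{equation}

It remains to express $\cI$ in terms of the amplitudes. The trace--free parts $\hat K$, $\hat L$ of $\bK$, $\bL$ are $2\times2$ matrices, so $\hat K\hat L+\hat L\hat K$ is $\tr\hat K\hat L$ times the identity. Hence (\ref{first2}) and (\ref{I0}) give
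\begin{align*}
\cI={}&(2-\Gamma^2)\tr\hat K\hat L+4z\,\hat K(v,v)\hat L(v,v)\\
&-\{1+2z(1-2b)\}\{\kappa_1\hat L(v,v)+\kappa_2\hat K(v,v)\}\\
&+\{z(1-2b)^2+2b(1-2b-b')-\tfrac32\Gamma^2\}\,\kappa_1\kappa_2\ .
\end{align*}
Choose an orthonormal basis of the tangent plane of $\cS$ with its first vector along $v$ (any basis if $v=0$). Let $\Sigma_i^+$ and $\Sigma_i^\times$ be the $11$ and $12$ components of $\Sigma_i$. By (\ref{H12}) we have $\kappa_i=-\epsilon_i/\Gamma$, $\Gamma\hat K=\Sigma_1$ and $\Gamma\hat L=\Sigma_2$. Thus
\begin{align}
\cI={}&(1+\cos^2\chi)\,\Sigma_1^+\Sigma_2^+-2\cos\chi\;\Sigma_1^\times\Sigma_2^\times\nonumber\\
&+(1-z)\{1+2(1-2b)z\}\,(\epsilon_1\Sigma_2^++\epsilon_2\Sigma_1^+)\nonumber\\
&+\{(1-2b)^2z^2+2b(1-2b-b')z-\tfrac32\}\,\epsilon_1\epsilon_2\ .\label{I}
\end{align}
Under the two identifications preceding (\ref{H12}), the images of the first basis vector have scalar product $-\cos\chi$, while the second basis vector is unchanged. The first line of (\ref{I}) is therefore the space--time contraction $\Sigma_1^{\alpha\beta}\Sigma_{2\,\alpha\beta}$.

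\section{Construction of the Space--Time}

In this section the equation of state and all data are real analytic, and we work near a point $o$ of $\cS$, normalized as in section 3. The positions of the fronts are among the unknowns. For related problems without gravitation see \cite{Ha,Me}. We use only the following existence result, which we prove with Nagumo's weighted norms in the manner of Walter \cite{Wa}.

Let $W_1,W_2,\dots$ be finitely many unknown functions of $(\xi,\eta,y)$. Let $\widetilde W$ list these functions together with their compositions with the maps $\pi$ which replace $(\xi,\eta)$ by $(\xi,0)$, $(0,\xi)$, $(\eta,0)$ or $(0,\eta)$. Consider the system
\begin{equation}\label{sys}
X_aW_a=\mathcal A_a\cdot(\partial_\xi,\partial_\eta)\widetilde W+\mathcal B_a\cdot\partial_y\widetilde W+\mathcal C_a\ ,
\end{equation}
whose coefficients are analytic functions of $(\xi,\eta,y,\widetilde W)$. For each $a$ we assume one of two things. Either $X_a=\alpha\partial_\xi+\beta\partial_\eta$ with constants $|\beta|<\alpha$, and $W_a$ is prescribed on $\xi=0$. Or the same holds with $\xi$ and $\eta$ interchanged. The prescribed value is a given analytic function, or else it is $W_{a'}\circ\pi$ with $a'<a$. These rules fix $W$ at the origin, and we assume that every $\mathcal A_a$ vanishes there. \emph{Then (\ref{sys}) has exactly one analytic solution near the origin.}

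To prove this, subtract constants so that $W(0)=0$, and replace $(\xi,\eta,y)$ by $(\varepsilon^2\xi,\varepsilon^2\eta,\varepsilon y)$. Then $\mathcal B_a$, $\mathcal C_a$ and the gradients of the data are $O(\varepsilon)$, while $\mathcal A_a=O(\varepsilon+|\widetilde W|)$. On the complex domain $d:=1-|\xi|-|\eta|-|y^1|-|y^2|>0$ put
\[
|f|_*=\sup d^{1/2}|f|\ ,\qquad \|W\|=|\partial W|_*\ ,
\]
where $|\partial W|$ is the largest first partial derivative. Integration along rays gives $\sup|W|\le2\|W\|$. Cauchy's inequality gives $|\partial f|\le2^{3/2}d^{-3/2}|f|_*$. The maps $\pi$ do not decrease $d$.

The solution of $(\alpha\partial_\xi+\beta\partial_\eta)W=f$ with $W=W^0(\eta,y)$ on $\xi=0$ is
\[
W=W^0\Big(\eta-\frac\beta\alpha\xi,\,y\Big)+\frac\xi\alpha\int_0^1f\Big((1-\tau)\xi,\ \eta-\tau\frac\beta\alpha\xi,\ y\Big)\,d\tau\ .
\]
At the point of integration $d$ is increased by at least $\tau\vartheta|\xi|$, where $\vartheta=1-|\beta|/\alpha>0$. Moreover
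\[
|\xi|\int_0^1(d+\tau\vartheta|\xi|)^{-3/2}\,d\tau\le2\vartheta^{-1}d^{-1/2}\ .
\]
Hence $\|W\|\le{\rm const}\,(\|W^0\|+|f|_*)$. Solving successively for $a=1,2,\dots$, we invert the left side of (\ref{sys}), with its boundary conditions, with a bound independent of $\varepsilon$.

On the ball $\|W\|\le\delta$ the right side of (\ref{sys}) has $|\cdot|_*$ norm $O(\delta^2+\varepsilon)$ and Lipschitz constant $O(\delta+\varepsilon)$. Choosing first $\delta$ and then $\varepsilon$ small, we obtain a contraction, and it preserves reality. Any analytic solution lies in the ball when $\varepsilon$ is small enough, which proves uniqueness.

\subsection*{The reduced equations}

Let $E_{\alpha\beta}=R_{\alpha\beta}-8\pi(T_{\alpha\beta}-\frac12Tg_{\alpha\beta})$. We impose the Euler equations and the six equations
\begin{equation}\label{red}
E_{AB}=0\ ,\qquad E(D,\bD)=0\ ,\qquad E(D,\partial_A)=0\ .
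\end{equation}
Treat as independent unknowns
\[
\mathcal G=(q,\lambda,s,Z,\partial_yq,\partial_y\lambda,L,\bD\lambda)\ ,\qquad \bar{\mathcal G}=(K,D\lambda)\ .
\]
Equations (\ref{red}) and (\ref{comm}), with the definitions of $K$, $D\lambda$, $Z$ and the $y$--derivatives of the first two, can be solved for $D\mathcal G$ and $\bD\bar{\mathcal G}$. By (\ref{R1})--(\ref{R3}), the right sides are analytic in the unknowns and affine in their first $y$--derivatives. They contain no derivative of the fluid. The differences between the unknowns $\partial_yq$, $\partial_y\lambda$, $L$, $\bD\lambda$ and the derivatives which they represent are annihilated by $D$. These differences therefore vanish if they do so on $U=0$.

Written in the frame $D,\bD,\partial_A$, the Euler equations (\ref{eu2}) are four quasilinear equations for $\mathcal F=(P,Q,v_A)$. The metric enters them only through $\mathcal G$, $\bar{\mathcal G}$ and $\partial_ys$. Their characteristic covectors are the acoustic ones, which are simple, and those which annihilate $u$, which have a two--dimensional kernel. They can thus be solved for $\partial_t\mathcal F$, and at $o$ the matrix multiplying $\partial_x\mathcal F$ is diagonalizable with eigenvalues $-w,0,0,w$. We take as the components of $\mathcal F$ constant linear combinations which diagonalize it at $o$. Every unknown now has a speed $dx/dt$ from the list
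\[
(w_0,w_1,w_2,w_3,w_4)=(-1,-w,0,w,1)\ .
\]
The speed of $\mathcal G$ is $-1$ and that of $\bar{\mathcal G}$ is $+1$.

When (\ref{red}) and the Euler equations hold, $E_{\alpha\beta}$ is trace--free and divergence--free. In the frame components of \cite[eqs.~(32), (33)]{BDIM}, this gives linear homogeneous equations for
\begin{equation}\label{con}
E(D,D)\ \text{along }\bD\ ,\qquad E(\bD,\partial_A)\ \text{along }D\ ,\qquad E(\bD,\bD)\ \text{along }D\ .
\end{equation}
The first two are closed transport equations, and the third has a source which vanishes with the first two quantities. All three quantities therefore vanish if the first does so on $V=0$ and the other two on $U=0$. The first involves only $q$, $\lambda$, $\bar{\mathcal G}$, $\mathcal F$ and derivatives tangent to $V=0$. The other two involve only $\mathcal G$, $\mathcal F$ and derivatives tangent to $U=0$.

\subsection*{The incoming signals}

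Let an analytic solution be given near $o$. Write it in the form (\ref{metric}) and use it in $\cM_0$. Let $H_1$ and $H_2$ be any analytic symmetric tensors on $\cS$.

To find $\cM_1$, take $\xi=U$ and $\eta=\alpha_0V$ with $0<\alpha_0<(1-w)/(1+w)$. On $U=0$ give $\mathcal G$ and $\mathcal F$ their values in $\cM_0$. This is allowed in (\ref{sys}), because a fluid component of speed $w_i$ has $X=(1-w_i)\partial_\xi+\alpha_0(1+w_i)\partial_\eta$.

On $V=0$ let $D\lambda$ be that of the given solution, and let $K$ equal an auxiliary unknown $K^*(U,y)$. The latter is determined by $K^*=K^{(0)}+H_1/u^U$ on $\cS$ and
\[
\partial_UK^*=\tfrac12\{\tr (K^*)^2+(\tr K^*)D\lambda-8\pi T(D,D)\}\,q+\hat\Psi\ .
\]
Here the fields are evaluated on $V=0$, and $\hat\Psi$ is the trace--free part of an arbitrary analytic symmetric tensor. It describes the radiation which follows the signal. By (\ref{R4}), this equation says $E(D,D)=0$ on $V=0$.

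The problem is of the form (\ref{sys}), so it has a solution. The quantities (\ref{con}) vanish, and $\cM_1$ is joined to $\cM_0$ by a Type III signal of amplitude $H_1$.

We obtain $\cM_2$ by the same construction with the two null directions interchanged, using coordinates $y$ constant along $\bD$ everywhere and along $D$ on $V=0$. We then return to the gauge (\ref{metric}). The coordinates $y$ on $V=0$ are the same in both gauges, and there $s=\int_0^UZ\,dU$, so all the matching conditions are preserved.

\subsection*{The interaction region}

Let $\cM_0$, $\cM_1$, $\cM_2$ now be any analytic regions joined by Type III signals as in section 2. Divide $\cM_3$ into four sectors by $x=\phi_j(t,y)$, where $\phi_0=-t$, $\phi_4=t$, and $\phi_1,\phi_2,\phi_3$ are to be characteristic for the fluid. Thus
\[
\partial_t\phi_j=\Lambda_j(\mathcal G,\mathcal F,\psi_j)\ ,\qquad \psi_j=\partial_y\phi_j\ ,\qquad \phi_j(0,y)=0\ ,
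\]
where $\Lambda_j$ is the analytic root of the characteristic equation which equals $w_j$ at $o$. We evaluate it with the fields of the sector to the left of the front. We regard $\psi_j$ as an unknown, with $\partial_t\psi_j=\partial_y\Lambda_j$ and $\psi_j=0$ at $t=0$, and recover $\phi_j$ by integrating $\Lambda_j$.

In sector $j$, which lies between $\phi_{j-1}$ and $\phi_j$, use the coordinates
\begin{equation}
t=\xi+\eta\ ,\qquad x=\phi_j(\xi,y)+\phi_{j-1}(\eta,y)\ .
\end{equation}
The sector becomes $\xi,\eta\ge0$, with left boundary $\xi=0$ and right boundary $\eta=0$. The Jacobian involves only the $\Lambda$'s and $\psi$'s, and so it is analytic in $\widetilde W$. At $o$,
\[
\partial_t+w_i\partial_x=\frac{w_i-w_{j-1}}{w_j-w_{j-1}}\,\partial_\xi+\frac{w_j-w_i}{w_j-w_{j-1}}\,\partial_\eta=:\alpha\partial_\xi+\beta\partial_\eta\ .
\]
If $j\le i$, then $|\beta|=\alpha-1<\alpha$, and we give an unknown of speed $w_i$ its value from the neighbouring region on the left. If $j>i$, then $|\alpha|<\beta$, and we give it its value from the right. The outermost neighbours are $\cM_1$ and $\cM_2$. These prescriptions contain no cycle, and the deviation of the principal part from its value at $o$ goes into $\mathcal A_a$. The problem is again of the form (\ref{sys}), so it has a unique analytic solution. We must check that the pieces fit together.

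Across an inner front $\phi_i$, every unknown is continuous by construction except the fluid components of speed $w_i$. Call their jump $\zeta$. The functions $q$, $\lambda$, $s$ are $C^1$ there, since they and their transverse derivatives $2K$, $D\lambda$, $Z$ are continuous. So the unknowns in $\mathcal G$ have their intended meaning throughout $\cM_3$. On each side of the front the Euler equations read
\begin{equation}\label{front}
\mathbb A(\mathcal F)\,\partial_x\mathcal F+\partial_t\mathcal F+\mathbb A^B(\mathcal F)\,\partial_B\mathcal F=f(\mathcal F)\ ,
\end{equation}
where $\partial_t$ and $\partial_B$ now act along the front, and the metric coefficients are the same on both sides.

Multiply the difference of the two equations by the left null vectors of $\mathbb A$ on the left side of the front. The normal derivative from that side drops out. The one from the other side is multiplied by $[\mathbb A]$, which is an analytic multiple of $\zeta$. At $o$ the null vectors select precisely the components $\zeta$. We thus obtain a linear homogeneous analytic system
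\[
\partial_t\zeta=M^B\partial_B\zeta+M\zeta\ .
\]
On $\cS$ we have $\zeta=0$, because the fluid states of $\cM_1$ and $\cM_2$ agree there. Hence $\zeta=0$ by the Cauchy--Kovalevskaya theorem.

The fluid is therefore continuous. The front is not characteristic for the equations for $\mathcal G$ and $\bar{\mathcal G}$, so these unknowns are $C^1$ across it. It follows that the metric is $C^2$ and $E_{\alpha\beta}$ is continuous across the front.

On $\cN_1$, both $\mathcal G$ and $\mathcal F$ agree with their values in $\cM_2$. On $\cN_2$, both $\bar{\mathcal G}$ and $\mathcal F$ agree with their values in $\cM_1$. Along the generators of $\cN_2$, the quantities $q$, $\lambda$, $Z$, $s$ then satisfy the same ordinary differential equations on both sides, with the same values on $\cS$. So they agree as well. The quantities (\ref{con}) inherit zero values on these two hypersurfaces and are transported continuously across the fronts. Hence $E_{\alpha\beta}=0$ in $\cM_3$, and we have a collision.

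Finally, the fluid is $C^1$ across the inner fronts. By (\ref{front}), $[\partial_x\mathcal F]$ lies in the kernel of $\mathbb A$. Differentiate (\ref{front}) in $x$ and apply the left null vectors. Since the metric is $C^2$, this gives a homogeneous system of the same kind for $[\partial_x\mathcal F]$. Its initial value on $\cS$ is zero by section 3.

\section{Physical and Geometrical Applications}

We collect the conclusions of sections 2--4 and illustrate them. The equation of state is always as in section 2. For one signal, (\ref{flux}) and (\ref{jump}) give:

\medskip\noindent
{\bf Lemma 1:} {\it The fluid variables are continuous across a signal if and only if it exchanges no energy or momentum with the fluid. This is always so for a pure wave. When they are continuous, then for any type of induced geometry}
\begin{gather*}
[\theta]=(1+b)\tr H\ ,\qquad [a_\alpha]=-b\,(\tr H)\,e_\alpha\ ,\qquad [\omega_{\alpha\beta}]=0\ ,\\
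[\sigma_{\alpha\beta}]=H_{\alpha\beta}+(\tr H)\{b\,e_\alpha e_\beta-\tfrac13(1+b)h_{\alpha\beta}\}\ .
\end{gather*}

For such a fluid, this elementary statement replaces the implications in Lemma 1 of \cite{BH} by equalities, and it shows when their assumption of a continuous $u$ holds. In particular a pure wave has $[\sigma]=\Sigma$, and no other kinematical quantity jumps.

The main result follows from (\ref{sol}), (\ref{Fdd}) and (\ref{eu1}):

\medskip\noindent
{\bf Theorem 1:} {\it In any collision the following hold at every point of $\cS$.
\begin{enumerate}
\item[(a)] The first derivatives of $\mu$ and $u$ have the same limits in all sectors of $\cM_3$.
\item[(b)] Their second derivatives can jump inside $\cM_3$ only across fronts tangent to the two acoustic characteristics through $\cS$.
\item[(c)] Across each of these, the inner value minus the outer value satisfies
\begin{equation}\label{law}
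[\dot\theta]=\frac{2w\,\cI}{1-c^2}\ ,\qquad [\ddot p]=-2wb\,(\mu+p)\,\cI\ ,
\end{equation}
with $w$ given by (\ref{zw}) and $\cI$ by (\ref{I}).
\end{enumerate}
Hence, where $\cI\ne0$, both sound fronts are present and the interaction region is not smooth.}

\medskip
Section 4 shows that these collisions exist:

\medskip\noindent
{\bf Theorem 2:} {\it Let the equation of state be analytic. Take any analytic solution of the Einstein--Euler equations, any analytic space--like 2--surface $\cS$ in it, and any analytic amplitudes $(\Sigma_1,\epsilon_1)$, $(\Sigma_2,\epsilon_2)$ on $\cS$. Near each point of $\cS$ there is a piecewise analytic collision with these amplitudes, which coincides with the given solution in $\cM_0$. Its fronts are the two acoustic characteristics through $\cS$ and the hypersurface ruled by the fluid lines through $\cS$. Across them the metric is $C^2$ and the fluid is $C^1$. Given the analytic regions $\cM_0$, $\cM_1$, $\cM_2$, the interaction region is locally unique among piecewise analytic collisions with these three characteristic fronts.}

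\medskip
As a first example, let $\cM_0$ be a Friedmann universe with $p=(\beta-1)\mu$ and $1<\beta<2$, and let the signals be pure waves. Then $\cI=\Sigma_1^{\alpha\beta}\Sigma_{2\,\alpha\beta}$, and (\ref{law}) is (\ref{intro}). For a head--on collision of waves with $\Sigma_i^{\alpha\beta}\Sigma_{i\,\alpha\beta}=2A_i^2$, whose polarization axes make an angle $\varphi$, we get
\[
[\dot\theta]=\frac{4\sqrt{\beta-1}}{2-\beta}\,A_1A_2\cos2\varphi\ .
\]
Neither wave alone makes the expansion or the pressure gradient jump. Yet together they emit sound, at this order, unless their axes are at $45^\circ$.

For pure waves the source of the sound can be seen in Raychaudhuri's equation. With (\ref{eu1}) it becomes
\[
(g^{\alpha\beta}-u^\alpha u^\beta/b)\,\nabla_\alpha\nabla_\beta F=-\sigma^{\alpha\beta}\sigma_{\alpha\beta}+\text{continuous terms}\ .
\]
Behind both waves, the square of the shear contains the cross term $2\Sigma_1^{\alpha\beta}\Sigma_{2\,\alpha\beta}$. This reproduces the source in (\ref{wave}) without the use of (\ref{Dg}).

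As a second example take radiation, $p=\mu/3$. Then $b=\frac12$, $w^2=z/(2+z)$ and
\[
[\dot\theta]=3w\left\{\Sigma_1^{\alpha\beta}\Sigma_{2\,\alpha\beta}+\cos^2(\chi/2)\,(\epsilon_1\Sigma_2^++\epsilon_2\Sigma_1^+)-\tfrac32\,\epsilon_1\epsilon_2\right\}\ .
\]
The middle term shows that a pure wave and a shell emit sound at this order only if they meet obliquely, and only through the polarization $\Sigma^+$.

Lastly take two shells of positive energy without waves, in a fluid with constant $c$. The coefficient of $\epsilon_1\epsilon_2$ in (\ref{I}) is convex in $z$. It equals $-\frac32$ at $z=0$ and $-\frac12-2b$ at $z=1$, so it is always negative. Such shells emit sound at every angle and for every sound speed, with $[\ddot p]>0$.

\section{Discussion}

In a vacuum the collision of two signals is described by four smooth regions. Theorem 1 shows that this picture fails in a fluid with $0<c<1$ whenever $\cI\neq0$. A smooth solution of the characteristic initial value problem in $\cM_3$ requires compatibility conditions at the corner, as assumed in \cite{So}. The data left behind by two signals violate them, and $\cI$ measures the failure. For stiff matter the acoustic characteristics coincide with $\cN_1$ and $\cN_2$, which is consistent with the four--region solutions of \cite{CX}.

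The two theorems have different hypotheses. Theorem 1 applies to all piecewise smooth collisions in the form (\ref{metric}). Theorem 2 is local and is proved only for analytic data. Existence for merely smooth data would require energy estimates across the fronts, which we have not obtained. When $\cI=0$ we have shown only that no jump occurs in the second derivatives of the fluid on $\cS$, and weaker fronts are not excluded. Collisions of shells which carry surface stresses, or which exchange energy with the fluid, also remain to be studied.

\end{document}
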